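# Recursive VASS MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recursive VASS MDP is a finite system of procedures that make nondeterministic and probabilistic choices and call one another, passing by value a vector of counters shifted by constants. A call with a negative counter returns at once. The model contains VASS MDPs, branching MDPs, and finitely supported branching random walks killed outside an orthant. We prove that almost-sure termination is decidable for any number of counters, both from a given configuration and, in polynomial space, from all configurations. We also classify the running time from configurations of size $n$. Either some polynomial bounds it with probability tending to one; or no polynomial does, but every superpolynomial function does; or it is $n^{\Omega(\log n)}$ with probability bounded away from zero. The case can be determined in polynomial time, and the last bound is optimal. In contrast, the degree of the polynomial can be transcendental, and it is undecidable whether it is at most three.

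## 1 Introduction

**Probabilistic Programs & Recursion:** Two basic questions about a probabilistic program are whether it terminates with probability one and whether it does so in polynomial time. Algorithms for these questions have developed along two lines. One allows recursion but only finite data, as in recursive Markov decision processes [13]. The other allows unbounded counters but no recursion, as in Markov decision processes over vector addition systems with states (VASS MDPs) [1, 2, 3, 6]. A recursive procedure with integer arguments falls under neither line.

**Termination Complexity:** Expected running times are often infinite even for simple programs. Ajdarów and Kučera [3] therefore introduced *asymptotic estimates*, which are bounds that hold with probability tending to one as the input grows. Ajdarów [1] showed that for a VASS MDP either every superpolynomial function is an upper estimate or $2^{\sqrt n}$ is a lower estimate, and that the two cases can be distinguished in polynomial time. Such estimates do not compose under repeated calls. A procedure that is called $n$ times exhibits behaviours of probability $1/n$, which an estimate for a single call ignores.

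**Our Setting:** We add call-by-value recursion to VASS MDPs. One step may issue several calls, each with its own copy of the counters. A call whose arguments include a negative number is a base case and returns immediately. There are no return values or global variables. Nondeterminism is demonic, and strategies see the entire history.

```
main(i):              walk(j):                    f(x):
  if i < 0 return       if j < 0 return             if x < 0 return
  walk(i)               with prob. 1/2: walk(j+1)   with prob. θ:
  main(i-1)             else:           walk(j-1)     f(x+1); f(x-2)
```
*Figure 1. Recursive probabilistic programs.*

**Example 1.** Up to boundary conventions, `main` and `walk` form the introductory program of [1]. There the copying of `i` has to be over-approximated, whereas our model represents it exactly. The procedure `f` issues more than one call on average as soon as $\theta>1/2$. Nevertheless, it terminates almost surely from all inputs precisely when $\theta\le\sqrt[3]{4}/3\approx0.529$ (see Section 4).

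**Our Contribution:** We prove the following for recursive VASS MDPs with arbitrary control structure and any number of counters.

- Almost-sure termination is decidable (Theorem 4). The proof characterizes non-termination by two kinds of finite witnesses (Theorem 7).
- The existence of a polynomial upper estimate is decidable in polynomial time, as part of a trichotomy (Theorem 5). This separates two cases that [1] groups together. Recursion also makes the running time $n^{\Theta(\log n)}$ possible, so the gap up to $2^{\sqrt n}$ from [1] does not persist.
- The degree of the polynomial can be transcendental, and comparing it with $3$ is undecidable (Theorem 6).

**Related Work:** Polynomiality of VASS was decided by Leroux [15], and Zuleger [20] computed the degree in the strongly connected case. For VASS MDPs, linearity is studied in [3, 6] and polynomiality in [1]. Integer degrees for strongly connected VASS MDPs are computed in [2]. Without counters, our model is the 1-exit recursive MDP of Etessami and Yannakakis [13]. They decide its qualitative termination in polynomial time and show that return values lead to undecidability. Proof rules for general recursive probabilistic programs appear in [9, 18], and incomplete automatic methods for recursive integer programs in [16].

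Several of our ideas have earlier sources. The use of exponential moments and embedded Galton–Watson processes goes back to the survival criterion for one-dimensional uncontrolled branching random walks with a barrier [4]. The spine of Section 7 is a controlled version of size-biasing [17]. The decomposition of Section 5 descends from [1, 15, 20], and the error correction in Lemma 15 is a version of the resets of [1].

## 2 Preliminaries

Vectors are compared componentwise, and $\vec n$ is the vector whose entries all equal $n$. Logarithms in thresholds are binary. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on the system, but never on the strategy.

### 2.1 Recursive VASS Markov Decision Processes

**Definition 2.** A *recursive VASS MDP* $\mathcal A$ consists of finite sets $C$ of counters and $Q$ of states, and a nonempty finite set of *actions* for each state. An action is a distribution with positive rational probabilities on finitely many *outcomes*. An outcome is a finite, possibly empty, list of *edges*. An edge $e$ has an update $\mathbf u_e\in\mathbb Z^C$ and a target $q_e\in Q$.

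All occurrences of edges are regarded as distinct. Thus $e$ determines its source $p_e$, its action $\alpha_e$, and the probability $P_e$ of its outcome. We write $e\in\alpha$ if $\alpha_e=\alpha$. Numbers are encoded in binary, and $u\ge1$ bounds the absolute values of all updates. A *path* is a sequence of consecutive edges, and its *effect* is the sum of their updates. A nonempty set of edges is *strongly connected* if the graph it forms is.

A computation from a configuration $p\mathbf v$ builds a tree whose nodes are paths from $p$. The counters of a node are $\mathbf v$ plus its effect. A node is *dead* if one of its counters is negative, and *live* otherwise. It is *pending* if it has been created but not executed. Initially only the root is pending.

A *step* executes the leftmost live pending node. The strategy chooses an action of its state, an outcome is drawn, and one child is created for each edge of that outcome. Dead nodes stay pending forever. Strategies may be randomized and may depend on the initial configuration and the whole history. The number of steps is $\mathcal L\in\{0,1,\dots,\infty\}$. We say that $\mathcal A$ *terminates almost surely* from $p\mathbf v$ if $\mathbb P^\sigma_{p\mathbf v}[\mathcal L<\infty]=1$ for every strategy $\sigma$.

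If every outcome has at most one edge, we call $\mathcal A$ a *VASS MDP*. The model of [1] is the case of exactly one edge.

We use two conventions throughout.

- Our upper bounds use only the fact that each outcome has its prescribed distribution given the past. They therefore apply to the descendants of any node, whatever steps take place elsewhere in between.
- Our lower bounds use *local* strategies, whose choice depends only on the path of the executed node. Under a local strategy the whole tree can be generated in advance, with independent randomness at different nodes. Then $\mathcal L$ is its number of live nodes, and it can only grow when the initial counters grow.

### 2.2 Asymptotic Estimates

**Definition 3** ([1, 3])**.** A function $f$ is an *upper estimate* if $\mathbb P^\sigma_{p\vec n}[\mathcal L\ge f(n^{1+\varepsilon})]\to0$ for all $\varepsilon>0$, $p$ and $\sigma$. It is a *lower estimate* if for every $\varepsilon>0$ there are $p$ and $\sigma$ with $\mathbb P^\sigma_{p\vec n}[\mathcal L\ge f(n^{1-\varepsilon})]\to1$. It is a *tight estimate* if it is both.

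A function is *superpolynomial* if it is in $\Omega(n^k)$ for every $k$. Since strategies see the initial configuration, we may choose a separate strategy for each $n$.

### 2.3 Flows and Ranking Functions

Let $H$ be a strongly connected set of edges. The *actions of $H$* are those with an edge in $H$. We call $H$ an *end component* (EC) if every outcome of every action of $H$ contains exactly one edge of $H$. For VASS MDPs this is the usual notion. There, the maximal ECs (MECs) formed by a given set of actions are pairwise state-disjoint and computable in polynomial time.

A *circulation* on $H$ is a vector $\mathbf x\in\mathbb R_{\ge0}^H$ with equal inflow and outflow at each state. We write $\mathbf x(\alpha)$ for its sum over $H\cap\alpha$ and $\mathbf x(p)$ for its outflow at $p$. Its effect is $\Delta(\mathbf x)=\sum_e\mathbf x(e)\mathbf u_e$. If $H$ is an EC, a *flow* is a circulation with $\mathbf x(e)=P_e\,\mathbf x(\alpha_e)$ for all $e\in H$. Flows are the multi-components of [1].

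A *linear function* on configurations has the form $R(p\mathbf v)=\mathbf a\cdot\mathbf v+\mathbf b(p)$. Its change along an edge is
$$R(e)=\mathbf a\cdot\mathbf u_e+\mathbf b(q_e)-\mathbf b(p_e).$$
It is a *ranking function* on an EC $H$ if $\sum_{e\in H\cap\alpha}P_eR(e)\le0$ for every action $\alpha$ of $H$. It is *flat* if $R(e)=0$ for all $e\in H$.

We use the following standard facts.

- **(F1)** (Farkas.) A vector $\mathbf a$ extends to a ranking function on an EC iff $\mathbf a\cdot\Delta(\mathbf x)\le0$ for all its flows $\mathbf x$.
- **(F2)** ([3, Lemma 7].) Every EC has a flow $\mathbf x$ with $\Delta(\mathbf x)\ge\vec0$ and a ranking function $R$ with $\mathbf a\ge\vec0$ such that each counter $c$ has $\Delta(\mathbf x)(c)>0$ or $\mathbf a(c)>0$, and each action $\alpha$ has $\mathbf x(\alpha)>0$ or strictly decreases $R$ in expectation.
- **(F3)** Ignoring counters, any state of an EC can be reached from any other within the EC, in a time with exponential tails. In a VASS MDP, a strategy using only actions from a set $A$ takes $O(1)$ expected steps outside the MECs of $A$. This number of steps also has exponential tails.
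- **(F4)** (Conditional Borel–Cantelli.) Select steps on the basis of the past. Almost surely, if an action is used at infinitely many selected steps, then each of its outcomes occurs at infinitely many of them.

We also use the maximal inequality: a nonnegative supermartingale starting at $X$ ever reaches $\lambda$ with probability at most $X/\lambda$.

## 3 Termination and Polynomiality of Recursive VASS MDPs

**Theorem 4.** *It is decidable whether a recursive VASS MDP terminates almost surely from a given configuration. Whether it terminates almost surely from all configurations is decidable in polynomial space.*

**Theorem 5.** *Every recursive VASS MDP satisfies exactly one of the following.*

1. *Some polynomial is an upper estimate.*
2. *No polynomial is an upper estimate, but every superpolynomial function is.*
3. *There are $\gamma>0$, $p$ and $\sigma$ with $\liminf_n\mathbb P^\sigma_{p\vec n}[\mathcal L\ge n^{\gamma\log n}]>0$.*

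*The case can be determined in polynomial time.*

**Theorem 6.** *It is undecidable whether $n^3$ is an upper estimate, even for systems in case 1 that consist of one loop calling a VASS MDP. One such system has the tight estimate $n^{1+\log_23}$.*

We prove Theorem 4 in Section 4. For Theorem 5, we reduce each recursive component to a VASS MDP that describes one branch of the tree (Section 7). Polynomially many calls may reveal a branch that changes its MEC logarithmically often. Sections 5 and 6 determine what such a branch can achieve. Section 8 proves Theorem 6 and shows that the bound in case 3 is optimal.

## 4 Almost-Sure Termination

A computation can avoid termination in two ways. Calls may multiply fast enough that some branch always has favourable counters, or the strategy may keep a single branch alive. We define a witness for each.

Let $H$ be a strongly connected set of edges. An *exponential ranking function* on $H$ is a linear function $R$ with $\mathbf a\ge\vec0$ and
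$$\sum_{e\in H\cap\alpha}P_e\exp R(e)\le1\qquad\text{for every action }\alpha\text{ of }H.\tag{1}$$
We call $H$ **expanding** if it has a strictly positive circulation with nonnegative effect and has no exponential ranking function.

Now let $H$ be an EC. Let $C_0$ be the set of counters $c$ such that $\mathbf a(c)>0$ for some ranking function on $H$ with $\mathbf a\ge\vec0$. A *position* is a pair $(p,\mathbf w)$ of a state of $H$ and a vector $\mathbf w\in\mathbb Z^{C_0}$. The edges of $H$ act on positions through their updates on $C_0$.

A *trap* is a finite nonempty set of pairs $(s,\alpha)$, where $s$ is a position and $\alpha$ is an action of $H$ available at $s$, with two properties. Every successor of a pair is again a position of the trap, and the resulting graph on positions is strongly connected. Translates of traps are traps.

We call $H$ **sustainable** if every ranking function on $H$ with $\mathbf a\ge\vec0$ is flat, and every action of $H$ occurs in a trap.

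**Theorem 7.** *A recursive VASS MDP terminates almost surely from all configurations iff it has neither an expanding set nor a sustainable EC.*

For the procedure `f` of Example 1 with $\theta<1$, there is no EC, and only the set of both edges can be expanding. It is expanding iff $\theta\min_{y\ge1}(y+y^{-2})>1$. The minimum equals $3/\sqrt[3]4$, which gives the stated threshold.

Theorem 7 follows from the next three lemmas.

### 4.1 Extracting a Witness

**Lemma 8.** *If $\mathcal L=\infty$ has positive probability, then there is an expanding set or a sustainable EC.*

*Proof.* By König's lemma, an infinite computation contains an infinite branch of live nodes. There are countably many nodes. Hence there are a node $w$ and a set $H$ of edges for which the following event $E$ has positive probability: some infinite live branch through $w$ uses only edges of $H$ below $w$, and uses each of them infinitely often.

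The set $H$ is strongly connected. By Dickson's lemma, such a branch has infinitely many nodes with the same state and nondecreasing counters. The path between two sufficiently distant ones gives a strictly positive circulation with nonnegative effect. So either $H$ is expanding and we are done, or it has an exponential ranking function $R$. Assume the latter. Call $w$ and its descendants along edges of $H$ the *$H$-nodes*.

*The set $H$ is an EC.* Let $W$ be the sum of $\exp R(q\mathbf v)$ over the configurations of all pending $H$-nodes, including dead ones. By (1), $W$ is a nonnegative supermartingale from the creation of $w$ onwards, so it converges almost surely. All counters are at least $-u$ and $\mathbf a\ge\vec0$, so each summand is at least some constant $\eta>0$.

Executing an $H$-node with outcome $o$ multiplies its summand by the constant $\sum_{e\in H\cap o}\exp R(e)$. Since $W$ converges, this constant differs from $1$ in only finitely many executions. In particular, only finitely many executed outcomes contain no edge of $H$.

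The number of pending $H$-nodes is therefore eventually nondecreasing. It is also bounded by $\sup W/\eta$. Thus only finitely many executed outcomes contain two or more edges of $H$. On $E$, every outcome of every action of $H$ occurs infinitely often by (F4). Hence $H$ is an EC.

*The EC $H$ is sustainable.* The $H$-nodes now form a single branch. Along it, any ranking function with $\mathbf a\ge\vec0$ is a supermartingale bounded from below, so it converges. On $E$ every edge of $H$ occurs infinitely often, so the function is flat.

A sum of such functions is flat and has positive coefficients exactly on $C_0$. The branch therefore visits only finitely many positions. By (F4), the pairs of a position and an action that it uses infinitely often form a trap, almost surely on $E$. This trap contains every action of $H$. ∎

### 4.2 Expanding Sets

**Lemma 9.** *Let $H$ be expanding. There are a state $p$, a memoryless strategy, and a set $\Pi$ of closed paths at $p$ with a common length $\ell$ and nonnegative effects, such that, ignoring deaths, the expected number of nodes in $\Pi$ exceeds $1$. Consequently, $\mathcal L=\infty$ has positive probability from $p\vec n$ for $n\ge u\ell$.*

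*Proof.* Let $G\subseteq\mathbb R^H$ be the polyhedral cone of all vectors $(R(e))_{e\in H}$, where $R$ is linear with $\mathbf a\ge\vec0$. For the actions $\alpha$ of $H$ put
$$\varphi_\alpha(\mathbf g)=\ln\sum_{e\in H\cap\alpha}P_e\exp\mathbf g(e),\qquad\varphi=\max_\alpha\varphi_\alpha .$$
These functions are convex.

Let $\bar{\mathbf x}$ be a strictly positive circulation with nonnegative effect. Then $\bar{\mathbf x}\cdot\mathbf g\ge0$ on $G$. On a sublevel set of $\varphi$ in $G$, every coordinate is bounded above, and by this inequality also below. So $\varphi$ attains its minimum $\lambda$ over $G$ at some $\mathbf g^*$. As (1) has no solution, $\lambda>0$.

By optimality, $\varphi$ has a subgradient $\mathbf x$ at $\mathbf g^*$ with $\mathbf x\cdot(\mathbf g-\mathbf g^*)\ge0$ for all $\mathbf g\in G$. Since $G$ is a cone, $\mathbf x\cdot\mathbf g^*=0$ and $\mathbf x\cdot\mathbf g\ge0$ on $G$. The subgradient is a convex combination of the gradients of those $\varphi_\alpha$ that attain the maximum. Thus
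$$\mathbf x(e)=\mathbf x(\alpha_e)\,P_e\exp(\mathbf g^*(e)-\lambda),\qquad\mathbf x\ge\vec0,\qquad\sum_e\mathbf x(e)=1 .$$
Varying $\mathbf b$ and $\mathbf a$ in the inequality $\mathbf x\cdot\mathbf g\ge0$ shows that $\mathbf x$ is a circulation with nonnegative effect. Define
$$h(\mathbf x)=\sum_{e:\ \mathbf x(e)>0}\mathbf x(e)\ln\frac{P_e\,\mathbf x(\alpha_e)}{\mathbf x(e)} .$$
Then $h(\mathbf x)=\lambda-\mathbf x\cdot\mathbf g^*=\lambda>0$.

The function $h$ is continuous and positively homogeneous, and the circulations with nonnegative effect form a rational polyhedral cone. Add a small multiple of $\bar{\mathbf x}$, pass to a nearby rational point of the cone, and scale. We may then assume that $\mathbf x$ is a strictly positive integer circulation with $\Delta(\mathbf x)\ge\vec0$ and $h(\mathbf x)>0$.

In a state $q$ of $H$, the strategy chooses $\alpha$ with probability $\mathbf x(\alpha)/\mathbf x(q)$. Fix a state $p$ of $H$, and let $\Pi$ be the set of closed paths at $p$ that use each edge $e\in H$ exactly $N\mathbf x(e)$ times and use no other edges.

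By the BEST theorem, a connected Eulerian digraph with out-degrees $d_q$ has at least $\prod_q(d_q-1)!$ Euler circuits. Therefore
$$|\Pi|\ge\frac{\prod_q(N\mathbf x(q)-1)!}{\prod_e(N\mathbf x(e))!}.$$
Each path of $\Pi$ becomes a node with probability $\prod_e\big(P_e\,\mathbf x(\alpha_e)/\mathbf x(p_e)\big)^{N\mathbf x(e)}$. By Stirling's formula, the expected number of such nodes is at least $\exp(Nh(\mathbf x)-O(\log N))$. This exceeds $1$ for large $N$.

The nodes that are concatenations of paths from $\Pi$ form a supercritical Galton–Watson process, which survives with positive probability. Along these paths no counter drops more than $u\ell$ below its initial value. ∎

### 4.3 Sustainable End Components

**Lemma 10.** *Let $H$ be sustainable, with a state $p$. For large $n$, some local strategy achieves $\mathcal L=\infty$ from $p\vec n$ with positive probability.*

*Proof.* We follow the single branch in $H$, at first ignoring deaths. By (F2) and flatness, there is a strictly positive flow $\mathbf x$ whose effect is positive outside $C_0$. Its effect is zero on $C_0$, because $\Delta(\mathbf x)\ge\vec0$ and every flat function satisfies $\mathbf a\cdot\Delta(\mathbf x)=0$. Normalize $\mathbf x$ to have sum $1$.

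We first show how to return to the position $(p,\vec0)$. If an edge of $H$ leads from position $s$ to position $s'$, then some translate of a trap contains both $s$ and $s'$. By (F3), the strategy can move from $s$ to $s'$, or from $s'$ to $s$, in expected time $O(1)$. While doing so it surely stays within distance $O(1)$ of $s$.

The effects on $C_0$ of closed paths at $p$ generate a subgroup of $\mathbb Z^{C_0}$. Fix a basis of this subgroup. Each basis vector is realized by a fixed closed walk that traverses edges in either direction, and an element of norm $t$ has coordinates $O(t)$ in this basis. From a position $(q,\mathbf w)$ reachable from $(p,\vec0)$, first take a fixed path to $p$ and then use these walks. This returns to $(p,\vec0)$ in expected time $O(1+\|\mathbf w\|)$, surely staying within distance $O(1+\|\mathbf w\|)$.

The strategy plays in rounds. A round starts at $(p,\vec0)$, takes $N$ steps choosing $\alpha$ in state $q$ with probability $\mathbf x(\alpha)/\mathbf x(q)$, and then returns to $(p,\vec0)$.

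By the ergodic theorem, the effect of the first $N$ steps differs from $N\Delta(\mathbf x)$ by a vector of expected norm $o(N)$. The return therefore takes expected time $o(N)$. For a large fixed $N$, the expected effect of a round is positive on every counter outside $C_0$.

The rounds are independent and identically distributed, and their lengths have finite mean. The counters of $C_0$ surely stay in a bounded range. By the strong law of large numbers, the other counters grow linearly at the ends of rounds, while the $i$-th round has length $o(i)$. Hence the infimum of all counter changes is almost surely finite. It exceeds $-n$ with positive probability for large $n$. ∎

### 4.4 Decidability

**Lemma 11.** *Whether a set $H$ is expanding or a sustainable EC is decidable in polynomial space.*

*Proof.* The conditions on circulations and ranking functions, and the set $C_0$, are handled by linear programming. Substitute $y_c=\exp\mathbf a(c)\ge1$ and $z_p=\exp\mathbf b(p)>0$ in (1), with auxiliary variables for inverses and repeated squaring. This gives an existential sentence over the reals of polynomial size, which is decidable in polynomial space [7].

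It remains to test whether an action $\alpha_0$ occurs in a trap, assuming that the flatness condition holds. We use a game on $H$, in the style of [8]. Player 1 picks an action of $H$. Player 2 either picks the outcome or passes, in which case Player 1 picks it. Player 1 wins if the counters of $C_0$ stay nonnegative and, infinitely often, $\alpha_0$ is played or Player 2 does not pass.

This is a multi-dimensional energy game with a Büchi condition. Whether Player 1 wins for some initial counters is in coNP [10, 11]. We claim that Player 1 wins from some configuration iff $\alpha_0$ occurs in a trap.

Given a trap, translate it into the nonnegative orthant. Player 1 stays in it, plays $\alpha_0$ where the trap allows, and otherwise follows a shortest path to such a position. This strategy wins.

Conversely, take a winning strategy and collect all pairs of a position and an action that occur in its plays. There are finitely many, since a flat function has positive coefficients on $C_0$. The collection is closed under successors. From each of its positions a pair with $\alpha_0$ is reachable, because Player 2 may pass forever. Any bottom strongly connected component is thus a trap containing $\alpha_0$. ∎

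*Proof of Theorem 4.* For termination from all configurations, enumerate the sets $H$ and apply Theorem 7 and Lemma 11.

For a given nonnegative configuration, form the Karp–Miller graph [14] of the VASS whose transitions are the edges of $\mathcal A$. This is a computable finite graph whose vertices have labels $q\mathbf m$ with $\mathbf m\in\{0,1,\dots,\omega\}^C$. Its root is labelled by the initial configuration. Every vertex labelled $q\mathbf m$ has two properties.

- For each edge $e$ from $q$ with $\mathbf m+\mathbf u_e\ge\vec0$, the vertex has exactly one $e$-successor. Its label is $q_e(\mathbf m+\mathbf u_e)$, possibly with more entries replaced by $\omega$.
- For every $n$, some path with nonnegative counters leads from the initial configuration to a configuration $q\mathbf v$ that agrees with $\mathbf m$ on the finite entries and is at least $n$ elsewhere.

For $I\subseteq C$, define a recursive VASS MDP $\mathcal A_I$ with counters $I$. Its states are the vertices whose set of $\omega$-entries is $I$. Actions and outcomes are inherited from $\mathcal A$, except that we delete from each outcome the edges without a successor among these vertices. We claim that $\mathcal A$ terminates almost surely from the given configuration iff no $\mathcal A_I$ has an expanding set or a sustainable EC.

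Suppose that $\mathcal L=\infty$ has positive probability. Track an infinite live branch in the Karp–Miller graph. Its set of $\omega$-entries eventually stabilizes. So for some $I$ and some node, the descendants of that node along edges of $\mathcal A_I$ contain an infinite live branch with positive probability. Lemma 8, applied to these descendants, gives a witness in $\mathcal A_I$.

Conversely, a witness in $\mathcal A_I$ gives, by Lemma 9 or 10, a vertex, a number $n$, and a local strategy that diverges with positive probability. By the second property, $\mathcal A$ can create with positive probability a matching node whose counters in $I$ are at least $n$. We use that strategy below this node. ∎

## 5 Strongly Connected VASS MDPs

In this section and the next, $\mathcal B$ is a VASS MDP with a strongly connected state graph. One of its counters is a *clock*, which every edge increases by $1$. We fix a family $\mathcal M$ of state-disjoint ECs, called *blocks*. A step is *outer* if its action belongs to no block.

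### 5.1 Pseudo-Algorithm

The algorithm maintains a set $B$ of counters and a family of state-disjoint ECs, called *cells*, each contained in a block. Initially $B=\emptyset$ and the cells are the blocks. A vector $\mathbf a\in\mathbb R^{C\setminus B}$ is *admissible* for a block if every cell in that block has a ranking function whose coefficients outside $B$ are given by $\mathbf a$.

The following rules are applied, in any fixed order, for as long as possible.

- **Rule 1.** Suppose that a cell $K$ has a ranking function $R$ whose coefficients vanish outside $B$, and an edge $e\in K$ with $R(e)\ne0$. The coefficients on $B$ may have any sign. Delete $\alpha_e$ and replace $K$ by the MECs of its remaining actions.
- **Rule 2.** Suppose that $\emptyset\ne D\subseteq C\setminus B$ and that every block has a nonnegative admissible vector with support exactly $D$. Add $D$ to $B$.

We call $\mathcal M$ **tame** if the algorithm ends with $B=C$. The point of Rule 2 is that the vectors of different blocks may differ but must have the same support. A change of block then costs only a constant factor.

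**Lemma 12.** *The algorithm runs in polynomial time. If it ends with $B\ne C$, then $C\setminus B$ can be listed as $c_1,\dots,c_k$ so that the following holds. For each $i$ there are a block $M_i$ and flows $\mathbf x_i^K$ on its cells $K$, each with zero effect on $B$, such that $\mathbf g_i=\sum_K\Delta(\mathbf x_i^K)$ satisfies*
$$\mathbf g_i(c_i)=1,\qquad\mathbf g_i(c_l)\ge0\quad\text{for }l>i .$$

*Proof.* Each application of a rule deletes an action or enlarges $B$. Rule 1 is tested by linear programming.

To test Rule 2, start with $D=C\setminus B$. Remove a counter $c$ from $D$ whenever some block $M$ has no nonnegative admissible vector that is supported in $D$ and positive on $c$. This is again a linear program. If a nonempty set remains, then adding up the vectors for each block shows that Rule 2 applies. No counter of a set that satisfies Rule 2 is ever removed, so the test is complete.

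Suppose that all counters are removed, in the order $c_1,\dots,c_k$. For a block $M$, let $G_M$ be the polyhedral cone of sums $\sum_K\Delta(\mathbf x^K)$, where the $\mathbf x^K$ are flows on the cells of $M$ with zero effect on $B$. By (F1) and Farkas' lemma, $\mathbf a$ is admissible iff $\mathbf a\cdot\mathbf g\le0$ for all $\mathbf g\in G_M$.

Consider the removal of $c$ from $D$ on account of $M$. Suppose that every $\mathbf g\in G_M$ that is nonnegative on $D$ had $\mathbf g(c)\le0$. Farkas' lemma would then give an admissible vector equal to the $c$-th unit vector plus a nonnegative vector supported in $D$. No such vector exists. Hence some $\mathbf g\in G_M$ is nonnegative on $D$ and has $\mathbf g(c)=1$. ∎

### 5.2 Upper Bound

**Lemma 13.** *If $\mathcal M$ is tame, then there is a $k$ with the following property. For all $N\ge2$ and all initial counters at most $N$, the probability that $\mathcal B$ takes $N^k$ steps of which at most $\log N$ are outer is $O(1/N)$.*

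*Proof.* Stop the computation just before the number of outer steps would exceed $\log N$. Call a step *free* if its action belongs to a current cell. We show that the algorithm preserves the following statement.

> $(*)$ For some $k\ge1$, with probability $1-O(1/N)$, the counters of $B$ never exceed $N^k$ and at most $N^k$ steps are not free.

It holds initially. At the end it bounds the clock, which proves the lemma.

Assume $(*)$ and put $Y=N^k$. Stop the computation also when one of the two bounds is first violated. This changes it with probability $O(1/N)$. Now the counters of $B$ are $O(Y)$ in absolute value, and the free steps form $O(Y)$ segments, each within one cell.

*Rule 1.* Choose $Z=O(Y)$ with $|R|\le Z$ on all configurations visited in $K$. A step in $K$ that changes $R$ by $\xi$ changes $(Z-R)^2$ in expectation by
$$-2(Z-R)\,\mathbb E[\xi]+\mathbb E[\xi^2]\ \ge\ \mathbb E[\xi^2].\tag{2}$$
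For the action $\alpha_e$, the right side is a positive constant. As $(Z-R)^2\le4Z^2$, this action is used $O(Y^2)$ times per segment in expectation, and $O(Y^3)$ times in total.

These uses and the steps that were already not free cut the computation into $O(Y^3)$ pieces in expectation. By (F3), each piece has $O(1)$ expected steps outside the new cells. Markov's inequality restores $(*)$.

*Rule 2.* Let $\mathbf a_M$ be the admissible vector of the block $M$, and let $R_K$ be the corresponding ranking function on its cell $K$. Define
$$F(p\mathbf v)=\begin{cases}R_K(p\mathbf v)&\text{if $p$ is in the cell $K$},\\ \mathbf a_M\cdot\mathbf v&\text{if $p$ is in the block $M$ but in no cell},\\ \sum_{c\in D}\mathbf v(c)&\text{otherwise,}\end{cases}$$
and add a constant multiple of $Y$ to make $F$ nonnegative. Up to an additive $O(Y)$, the function $F$ is a linear form in the counters of $D$ whose coefficients are positive and depend only on the block. Hence there is a constant $\Lambda\ge1$ such that:

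- a free step does not increase $F$ in expectation;
- any other step within a block increases $F$ by at most $\Lambda Y$;
- an outer step leads to a value at most $\Lambda F+\Lambda Y$.

Let $i\le Y+1$ count the steps so far that were not free, and let $j$ count the outer ones. Then
$$\Lambda^{-j}F+\Lambda Y(Y+1-i)$$
is a nonnegative supermartingale with initial value $O(Y^2)$. With probability $1-O(1/N)$ we therefore have $F\le\Lambda^{\log N}NY^2$ throughout. This bounds the counters of $D$ by a polynomial in $N$. ∎

## 6 Lower Bound $n^{\Omega(\log n)}$

**Lemma 14.** *If $\mathcal M$ is not tame, then there are an integer $s$ and a constant $\gamma>0$ such that the following holds for all large integers $r$ and all $1\le j\le\log r$. From any state, with all counters equal to $r^s$, some strategy produces with probability at least $\gamma^j$ a path of length $r^j$ with nonnegative counters and $O(j)$ outer steps. If $\mathcal M$ has one block and we start in it, then the probability is at least $1/2$ and there are no outer steps.*

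We use the final set $B$, the final cells, and the objects of Lemma 12.

### 6.1 Iterating Flows

**Lemma 15.** *Let $\mathbf x$ be a flow on a cell $K$ with zero effect on $B$. For all large $m$ and all $T\ge1$, from any state of $K$ and ignoring deaths, some strategy produces with probability $1-T\exp(-\Omega(m^{1/3}))$ a path in $K$ such that:*

- *its length is $O(Tm)$ and its effect is $Tm\,\Delta(\mathbf x)+O(Tm^{2/3})$;*
- *every prefix has effect $O(m)$ on $B$.*

*Proof.* We first describe how to *execute* a flow $\mathbf y$ of sum $O(m)$. Write $\mathbf y=\sum_it_i\mathbf y_i$ with $t_i\ge0$, where the $\mathbf y_i$ are the extreme rays of the cone of flows on $K$, normalized to sum $1$. The support of each $\mathbf y_i$ is strongly connected. Choosing actions in proportion to $\mathbf y_i$ thus gives an irreducible Markov chain with edge frequencies $\mathbf y_i$.

For each $i$ in turn, move within $K$ to this chain and run it for $\lfloor t_i\rfloor$ steps. By the Poisson equation, the effect of $t$ steps of the chain is $t\Delta(\mathbf y_i)$ plus a martingale with bounded increments plus $O(1)$. Azuma's inequality and (F3) show that, with probability $1-\exp(-\Omega(m^{1/3}))$, the execution takes $O(m)$ steps and its effect is within $m^{2/3}$ of $\Delta(\mathbf y)$.

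Next we show that errors on $B$ can be corrected. Let $V\subseteq\mathbb R^B$ be the cone of effects on $B$ of flows on $K$. Suppose that $\mathbf a\cdot\mathbf w\le0$ for all $\mathbf w\in V$. By (F1), $\mathbf a$ extends to a ranking function, which is flat because Rule 1 does not apply. So $\mathbf a$ is orthogonal to $V$. It follows that $V$ is a linear subspace.

Flatness, applied to a basis of $V^\perp$, also shows that the effect on $B$ of every path in $K$ is within a fixed distance $d$ of $V$. Finally, every $\mathbf w\in V$ is the effect on $B$ of a flow of sum $O(\|\mathbf w\|)$. To see this, fix flows for the vectors of a basis of $V$ and for their negatives.

The strategy repeats the following $T$ times. Let $\mathbf w$ be the effect on $B$ accumulated so far, and let $\mathbf w'$ be its orthogonal projection onto $V$. Execute $m\mathbf x+\mathbf x'$, where $\mathbf x'$ is a flow of sum $O(\|\mathbf w'\|)$ with effect $-\mathbf w'$ on $B$.

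After each successful execution, the accumulated effect on $B$ has norm at most $d+m^{2/3}$. By induction, every correction has sum $O(m^{2/3})$. The stated bounds follow. ∎

### 6.2 Witness Strategy

Put $m=r^{3(k+3)}$ and $s=6(k+3)$, where $k=|C\setminus B|$. All counters start at $r^s=m^2$. The strategy performs $j$ *epochs*, with parameters $X=m^2,\,m^2r,\dots,m^2r^{j-1}$. An epoch consists of the following *phases*, for $i=1,\dots,k$.

1. Try to enter $M_i$ along a shortest path.
2. Perform $r^{k+3-i}$ *rounds*. In a round, do the following for each cell $K$ of $M_i$: move to $K$ within $M_i$ in at most $m$ steps, and apply Lemma 15 to $\mathbf x_i^K$ with $T=X/(rm)$.

The strategy gives up if any of these operations fails.

### 6.3 Analysis of the Strategy

*Proof of Lemma 14.* Each of the $kj$ attempts in item 1 takes $O(1)$ steps and succeeds with probability bounded below. Only these attempts contain outer steps. They are empty if there is one block and we start in it.

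The other operations comprise $\exp(O(\log^2r))$ moves and executions. Each fails with conditional probability $\exp(-\Omega(m^{1/3}))$. Together they reduce the probability of success by a factor of at most $2$. This gives the claimed probabilities.

Assume that everything succeeds. There are $O(r^{k+2}\log r)=o(m)$ rounds, and each moves the counters of $B$ by $O(m)$. These counters therefore stay positive.

We claim that if an epoch starts with $c_1,\dots,c_k\ge X$, then these counters stay positive and end at $rX$ or more. A round of phase $i$ takes $O(X/r)$ steps, and its effect is
$$(X/r)\,\mathbf g_i+O\big(m^{-1/3}X/r\big).$$
Since $m^{1/3}=r^{k+3}$, the errors of a whole phase add up to $O(X/r^2)$.

By Lemma 12, the counter $c_i$ thus stays above $X-O(X/r)$ up to and during phase $i$. It ends that phase at $r^{k+2-i}X$ or more. All later phases together take $O(r^{k+1-i}X)$ steps. So for the rest of the epoch $c_i\ge r^{k+2-i}X/2\ge rX$, which proves the claim.

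After $j$ epochs, $c_1$ has grown from $m^2$ to at least $m^2r^j$. For large $r$ this takes at least $r^j$ steps. ∎

## 7 General Recursive VASS MDPs

A *component* of $\mathcal A$ is a strongly connected component $S$ of its state graph. An edge is *internal* if its source and target lie in the same component. The *$S$-tree* of a node with state in $S$ consists of that node and its descendants along internal edges.

A *weight* for $S$ is a function $z:S\to\mathbb Q_{\ge1}$ with
$$\sum_{e\in\alpha,\ e\text{ internal}}P_e\,z(q_e)\le z(p)\qquad\text{for every action $\alpha$ of every $p\in S$}.\tag{3}$$
Linear programming finds a weight if one exists.

Suppose that $S$ has no weight. After deleting all counters, its internal edges form an expanding set, and Lemma 9 gives a supercritical Galton–Watson process. With the counters restored and started at $\vec n$, its first $\lfloor n/(u\ell)\rfloor$ generations are live. Its offspring is bounded, so the second moment method gives $\mathcal L\ge2^{\Omega(n)}$ with probability $\Omega(1)$. This is case 3. From now on, every component has a fixed weight $z$.

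### 7.1 The Spine

An action of $p\in S$ is *neutral* if, in each of its outcomes, the weights of the targets of the internal edges sum to exactly $z(p)$. Otherwise it is *volatile*. A neutral action never increases the weight along an internal edge. It strictly decreases it if the outcome has several internal edges.

The *spine* $\mathcal B_S$ is the VASS MDP with states $S$ and the same actions. An action of $p$ selects its internal edge $e$ with probability $\tilde P_e=P_ez(q_e)/z(p)$, and the empty outcome with the remaining probability. The spine has two additional counters. One is a clock. The other is the *fuel*, which every edge of a volatile action decreases by $1$.

We use two families of blocks in $\mathcal B_S$: the family $\mathcal M_S$ of all its MECs, and the family $\mathcal N_S$ of the MECs of its neutral actions. On a member of $\mathcal N_S$ the weight is constant, so each outcome has exactly one internal edge. Such a member is therefore also an EC of $\mathcal A$.

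**Lemma 16.** *For all $N\ge2$ and arbitrary initial counters, with probability $1-O(1/N)$ an $S$-tree has at most $N^3$ volatile steps and at all times $O(N^3)$ leaves. For every $\delta>0$ there is an $f$, independent of the counters and the strategy, such that with probability at least $1-\delta$ at most $f$ of its steps use actions outside $\mathcal N_S$.*

*Proof.* Let $W$ be the total weight of the pending nodes of the $S$-tree. By (3), it is a nonnegative supermartingale with bounded increments. It reaches $N$ with probability $O(1/N)$.

Until then, the computation (2) shows that $(N-W)^2$ is a submartingale that gains a positive constant in expectation at each volatile step. So there are $O(N^2)$ such steps in expectation, and Markov's inequality applies. A leaf is either pending or has been executed with a volatile action, and there are at most $W$ pending nodes. This proves the first claim.

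Let $h(p)$ be the maximal expected number of steps outside $\mathcal N_S$ that the spine can take from $p$ using only neutral actions, ignoring counters. It is finite by (F3). Consider the sum of $z(q)h(q)$ over the states $q$ of the pending nodes.

By Bellman's inequality, a neutral step does not increase this sum in expectation, and a neutral step outside $\mathcal N_S$ decreases it by at least $1$ in expectation. A volatile step increases it by $O(1)$. Hence $O(t)$ steps outside $\mathcal N_S$ are expected before the $t$-th volatile step. Together with the first claim, applied with a large constant $N$, this proves the second. ∎

**Lemma 17.** *Let $\Pi$ be a set of internal paths of length $t$ from $p\in S$. For a strategy $\tau$ of the spine, let $\tilde{\mathbb P}^\tau[\Pi]$ be the probability that the spine follows a path of $\Pi$, ignoring counters.*

1. *Under any strategy, $\mathcal A$ creates a node in $\Pi$ with probability at most $z(p)\sup_\tau\tilde{\mathbb P}^\tau[\Pi]$.*
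2. *Suppose that each path of $\Pi$ keeps the counters nonnegative and has at most $f$ volatile steps. Using $\tau$ as a local strategy, $\mathcal A$ creates a node in $\Pi$ with probability $\Omega\big(\tilde{\mathbb P}^\tau[\Pi]/(f+1)\big)$.*

*Proof.* (1) For a path $\pi$ of length at most $t$, let $v(\pi)$ be the maximal probability with which the spine extends $\pi$ to a member of $\Pi$. If $\pi$ is shorter than $t$ and ends in $q$, then each action $\alpha$ of $q$ satisfies
$$\sum_{e\in\alpha\text{ internal}}P_ez(q_e)\,v(\pi e)=z(q)\sum_{e\in\alpha\text{ internal}}\tilde P_e\,v(\pi e)\le z(q)\,v(\pi).$$
Sum $z(q)v(\pi)$ over the pending nodes of the $S$-tree of depth below $t$ and over all its nodes of depth $t$. This is a nonnegative supermartingale, and it is at least $1$ once a node in $\Pi$ exists. Apply the maximal inequality.

(2) Let $Z$ count the nodes in $\Pi$. A path $\pi\in\Pi$ ending in $q$ becomes a node with probability $\tilde{\mathbb P}^\tau[\pi]\,z(p)/z(q)$. So $\mathbb E[Z]=\Omega(\tilde{\mathbb P}^\tau[\Pi])$.

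Condition on $\pi$ being a node. Every other node in $\Pi$ branches off $\pi$ at an outcome with several internal edges. There are at most $(f+1)|S|$ such outcomes on $\pi$, since between volatile steps each of them strictly decreases the weight.

The subtrees of the siblings are unaffected by the conditioning. By (3), each has $O(1)$ expected nodes at any given depth. Thus $\mathbb E[Z^2]=O\big((f+1)\mathbb E[Z]\big)$, and $\mathbb P[Z>0]\ge\mathbb E[Z]^2/\mathbb E[Z^2]$ gives the claim. ∎

**Lemma 18.** *Consider the $S$-tree of a node whose counters are at most $N$.*

1. *If $\mathcal M_S$ is tame, then for some $k$ the tree has more than $N^k$ nodes with probability $O(1/N)$.*
2. *Suppose that $\{M\}$ is tame for every $M\in\mathcal N_S$. For every $\delta>0$ there is a $k$ such that, for large $N$, the tree has more than $N^k$ nodes with probability at most $\delta$. If $\mathcal N_S$ is tame, then $k$ can be chosen independently of $\delta$.*

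*Proof.* Lemma 16 bounds the number of leaves, so it suffices to bound the depth.

(1) By Lemma 16, we need only consider paths with at most $N^3$ volatile steps. Start the spine with fuel $N^3$ and clock $0$. Choose $l\ge3$ so large that, by (F3), the spine takes more than $\log N^l$ steps outside $\mathcal M_S$ with probability $O(1/N)$. Lemma 13, applied with $N^l$, bounds the length of the spine by a polynomial in $N$ with probability $1-O(1/N)$. Lemma 17(1) transfers this bound to the tree.

(2) Take $f$ from Lemma 16 for $\delta/2$. We need only consider paths with at most $f$ steps outside $\mathcal N_S$. Start the spine with fuel $f$ and clock $0$.

If $\mathcal N_S$ is tame, then Lemma 13 applies as soon as $\log N\ge f$, and its exponent does not depend on $f$. Otherwise, apply Lemma 13 separately to each of the at most $f+1$ stays in a block $M$, with the family $\{M\}$. Each time, replace $N$ by the polynomial bound on the counters obtained so far. In both cases, Lemma 17(1) completes the proof. ∎

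### 7.2 Proof of Theorem 5

Call a component $S$ *hot* if it is reachable from the target of a non-internal edge of an action that belongs to a member of some $\mathcal N_{S'}$. Thus a hot component is one that can be called from within a loop. The other components are *cold*. Consider the following conditions.

- **(A)** For some $S$ and some $M\in\mathcal N_S$, the family $\{M\}$ is not tame.
- **(B)** For some hot $S$, the family $\mathcal M_S$ is not tame.
- **(C)** For some cold $S$, the family $\mathcal N_S$ is not tame.

All three are decidable in polynomial time by Lemma 12. We show that (A) and (B) each give case 3. If both fail, then case 2 holds when (C) holds, and case 1 holds otherwise. The cases are exclusive, because $n^{\sqrt{\log n}}$ is an upper estimate in cases 1 and 2 but not in case 3.

**Condition (A).** Apply Lemma 14 to $\{M\}$ with $r=\lfloor n^{1/s}\rfloor$ and $j=\lfloor\log r\rfloor$. The resulting paths have no volatile steps. By Lemma 17(2), $\mathcal L\ge r^j=n^{\Omega(\log n)}$ with probability $\Omega(1)$.

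**Condition (B).** Apply Lemma 14 to $\mathcal M_S$ with $j=\lfloor\log r\rfloor$. The fuel stays nonnegative, so the resulting paths have at most $r^s$ volatile steps. By Lemma 17(2), there is a constant $\kappa\ge s$ such that an $S$-tree with initial counters at least $r^s$ reaches depth $r^j$ with probability at least $r^{-\kappa}$. Take $r=\lfloor n^{1/(2\kappa)}\rfloor$. This probability is then at least $n^{-1/2}$, and $r^j=n^{\Omega(\log n)}$.

Start in the EC that makes $S$ hot, and choose its actions uniformly at random down to depth $\lfloor n/(4u)\rfloor$. By the ergodic theorem, the non-internal edge in question occurs $\Omega(n)$ times with probability tending to $1$.

Each resulting call independently reaches $S$ with probability $\Omega(1)$, with counters at least $n/2\ge r^s$. So with probability tending to $1$, one of these calls takes $n^{\Omega(\log n)}$ steps.

**Condition (C).** Fix $j$ and apply Lemma 14 to $\mathcal N_S$ with $r=\lfloor n^{1/s}\rfloor$. All volatile steps are outer, so there are $O(j)$ of them. By Lemma 17(2), $\mathcal L\ge r^j$ with probability $\Omega(\gamma^j/j)$, which does not depend on $n$. As $j$ is arbitrary, no polynomial is an upper estimate.

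**Upper bounds.** Assume that (A) and (B) fail. Order the components topologically, callers first. We prove the following by induction over the initial segments of this order. For every $\delta>0$ there are $k$ and $f$ such that, for large $n$ and with probability at least $1-\delta$:

- at most $n^k$ nodes have a state in the segment;
- at most $f$ steps in cold components $S$ of the segment use actions outside $\mathcal N_S$.

Let $S$ be the next component. Its nodes belong to the $S$-trees of *entry nodes*, each of which is the root or a child of a node in an earlier component. On the event given by the induction hypothesis, there is a polynomial $N$ in $n$ that bounds both the number of entry nodes and their counters.

If $S$ is hot, apply Lemma 18(1), with $N^2$ in place of $N$, to each of the first $N$ entry nodes. The total failure probability is $O(1/N)$.

If $S$ is cold, then every edge entering $S$ comes from a cold component $S'$ and from an action outside $\mathcal N_{S'}$. So there are $O(f+1)$ entry nodes. Apply Lemma 16 and Lemma 18(2) to each of them, with a sufficiently small failure probability. This completes the induction.

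Hence for every $\delta$ there is a $k$ such that $\mathbb P[\mathcal L>n^k]\le\delta$ for large $n$. So every superpolynomial function is an upper estimate. If (C) also fails, then none of the exponents depends on $\delta$, and a single polynomial is an upper estimate. ∎

## 8 The Degree

*Proof of Theorem 6.* Let $b\ge2$ be an integer, and let $\mathcal G$ be a finite set of $d\times d$ matrices with positive integer entries. Write $\|\cdot\|$ for the sum of entries. Assume that the joint spectral radius
$$\rho=\lim_{j\to\infty}\ \max_{G_1,\dots,G_j\in\mathcal G}\|G_j\cdots G_1\|^{1/j}$$
exceeds $b$.

The system has a loop counter and two vectors of counters $\mathbf x,\mathbf y\in\mathbb Z^d$. Like `main` in Figure 1, it calls a procedure $n+1$ times. The procedure works in rounds:

1. Choose $G\in\mathcal G$.
2. Any number of times, choose $i$, decrease $\mathbf x(i)$ by $1$, and add the $i$-th column of $G$ to $\mathbf y$.
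3. Any number of times, choose $i$ and move one unit from $\mathbf y(i)$ to $\mathbf x(i)$.
4. With probability $1/b$ start another round. Otherwise return.

We claim that $n^{1+\log_b\rho}$ is a tight estimate.

Since $G\ge I$ entrywise, a round turns $\mathbf x+\mathbf y$ into a vector at most $G(\mathbf x+\mathbf y)$. For any $\rho'>\rho$, round $j$ therefore takes $O(n\rho'^{\,j})$ steps. It is reached with probability at most $b^{1-j}$. With probability tending to $1$, no call has more than $j_0=(1+\varepsilon)\log_bn$ rounds. The expected cost of the first $j_0$ rounds of all calls is $O\big(n^2(\rho'/b)^{j_0}\big)$. Markov's inequality, with $\rho'\to\rho$ and $\varepsilon\to0$, gives the upper estimate.

For the lower estimate, let $j=\lfloor(1-\varepsilon)\log_bn\rfloor$. By submultiplicativity, some product of length $j$ has norm at least $\rho^j$. In every call, the strategy follows this product and runs the loops in items 2 and 3 to exhaustion. With probability tending to $1$, some call completes $j$ rounds. Its counters then sum to at least $n\rho^j$, which takes $\Omega(n\rho^j)$ steps. This proves the claim.

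Taking $\mathcal G=\{(3)\}$ and $b=2$ gives the degree $1+\log_23$, which is transcendental by the Gelfond–Schneider theorem.

For undecidability we use the reduction of Blondel and Tsitsiklis [5], whose adaptation to positive matrices is noted in [19]. The following problem is undecidable ([12]; see [19, Theorem 5]). The input is a finite set of positive rational row-stochastic matrices, a rational distribution $\pi$, a $0/1$-vector $\mathbf f$, and a rational $\lambda>0$. The question is whether some nonempty product $A$ of the matrices has $\pi^{\top}A\mathbf f>\lambda$.

Let $\Sigma$ contain each given matrix $M$ together with the positive matrix
$$R_M=(\mathbf f+\vec1)\,\pi^{\top}M/(\lambda+1).$$
For every possibly empty product $A$ of the stochastic matrices,
$$R_M\,A\,R_{M'}=\frac{\pi^{\top}MA\mathbf f+1}{\lambda+1}\,R_{M'} .$$
So the joint spectral radius of $\Sigma$ is $1$ if the answer is no, and exceeds $1$ if it is yes. Let $b\ge2$ be a common denominator of all entries, and put $\mathcal G=b^2\Sigma$. Then $n^3$ is an upper estimate iff the answer is no. ∎

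**Example 19.** The bound in case 3 of Theorem 5 is optimal up to the constant $\gamma$. Keep the main loop, take $b=2$, and replace items 1–3 by the following round on counters $x,x',y,w,w'$.

- The round starts in a state $s_1$ with the loop $(-x,+x',+y)$. An edge $(-w,+w')$ leads to $s_2$.
- The state $s_2$ has the loop $(-x',+x)$ and edges with zero update to $s_1$ and $s_3$.
- The round ends in $s_3$, which has the loops $(-y,+x)$ and $(-w',+w)$.

Since $w+w'=2n$, a round multiplies $x+x'+y$ by at most $2n+2$, and its length is $O(n(1+x+x'+y))$. A suitable strategy multiplies $x$ by at least $n$ in every round. Among the $n+1$ calls, the longest sequence of successful coin tosses has length $\Theta(\log n)$ with probability tending to $1$. With probability tending to $1$, we thus have $\mathcal L\le n^{O(\log n)}$ under every strategy and $\mathcal L\ge n^{\Omega(\log n)}$ under some strategy.

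## 9 Conclusion

For recursive VASS MDPs, almost-sure termination is decidable and polynomiality is decidable in polynomial time, while comparing the degree with a given integer is undecidable.

Three questions remain open here. Our procedure for a given initial configuration builds the Karp–Miller graph, and we do not know the exact complexity of that problem. Theorem 6 does not exclude approximating the degree to any prescribed precision. Finally, our proofs use the fact that sibling calls do not share counters, and they do not settle polynomiality for recursion with global counters.
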